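# Small rigid bodies in a planar ideal fluid: a short proof of the Glass–Sueur theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glass and Sueur proved that rigid bodies shrinking at unrelated rates in a bounded planar Euler flow become massive or massless point vortices, coupled to the vorticity and to the bodies of fixed size. We give a short proof of their theorem in full. We treat each body as a vorticity distribution in an ambient harmonic field, so that its impulse and energy obey two exact identities. Subtracting one from the other gives the uniform velocity bound, which is the main difficulty. No reflection method, shape derivative or normal form is needed.

## 1. Introduction

### 1.1 The system

Write $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. A smooth, bounded, simply connected domain $\Omega\subset\mathbb R^2$ contains $N$ solids
$$S_k(t)=h_k(t)+\varepsilon_kR_{\theta_k(t)}\Sigma_k,\qquad\text{with velocities}\quad v_k=h_k'+\theta_k'(x-h_k)^\perp .$$
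Here $\Sigma_k$ is a fixed smooth closed Jordan domain and $R_\theta$ is the rotation of angle $\theta$. The fluid fills $F(t)=\Omega\setminus\bigcup_kS_k(t)$, whose outer normal is $n$. The equations are
$$\partial_tu+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }F,\qquad u\cdot n=0\ \text{ on }\partial\Omega,\quad u\cdot n=v_k\cdot n\ \text{ on }\partial S_k,\tag{1}$$
$$m_kh_k''=\int_{\partial S_k}p\,n\,ds,\qquad J_k\theta_k''=\int_{\partial S_k}p\,(x-h_k)^\perp\cdot n\,ds.\tag{2}$$
We take $m_k=\varepsilon_k^{\alpha_k}m_k^1$ and $J_k=\varepsilon_k^{\alpha_k+2}J_k^1$, with $m_k^1,J_k^1>0$ fixed. Let $\gamma_k$ be the counterclockwise circulation of $u$ around $S_k$. There are three kinds of solids:

* *large*: $\varepsilon_k=1$ and $\alpha_k=0$;
* *heavy*: $\varepsilon_k\to0$ and $\alpha_k=0$;
* *light*: $\varepsilon_k\to0$, $\alpha_k>0$ and $\gamma_k\ne0$.

Heavy and light solids are called *small*, and $\bar\varepsilon$ is the largest of their scales. No relation between these scales is assumed. If $\alpha_k>2$, we assume that $\Sigma_k$ is not a disc.

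The data $h_k(0)$, $\theta_k(0)=0$, $h_k'(0)$, $\theta_k'(0)$, $\gamma_k$ and the initial vorticity $\omega_0\in L^\infty(\Omega)$ do not depend on $\varepsilon=(\varepsilon_k)$. Initially, the large solids and the centres of the small ones lie in $\Omega$, are pairwise disjoint, and do not meet $\operatorname{supp}\omega_0$. This support may touch $\partial\Omega$.

The theorem concerns the maximal solutions given by the Cauchy theory at fixed $\varepsilon$ ([5], stated for several solids in [6, Theorem 1]). Such a solution lives on an interval $[0,T^\varepsilon)$ and has the following properties.

* The functions $h_k,\theta_k$ are $C^2$. The field $u$ is continuous, and log-Lipschitz in $x$.
* The circulations are constant, and $\omega=\operatorname{curl}u$ is transported by the area-preserving flow $X_t$ of $u$.
* If $T^\varepsilon<\infty$, the least distance between two of $S_1,\dots,S_N,\partial\Omega$ tends to $0$ as $t\to T^\varepsilon$.

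We extend $u$ and $\omega$ by zero inside the solids.

**Theorem 1** ([6, Theorem 2]). *There are $\varepsilon_0,T>0$ such that $T^\varepsilon>T$ whenever $\bar\varepsilon\le\varepsilon_0$. Every sequence with $\bar\varepsilon\to0$ has a subsequence along which*

* *$u\to u^\star$ in $C([0,T];L^q(\Omega))$ for $1\le q<2$, and $\omega\to\omega^\star$ in $C([0,T];L^\infty(\Omega)\text{ weak-}*)$;*
* *$h_k\to h_k^\star$ weakly-$*$ in $W^{2,\infty}(0,T)$ for large and heavy solids, and in $W^{1,\infty}(0,T)$ for light ones;*
* *$\theta_k\to\theta_k^\star$ weakly-$*$ in $W^{2,\infty}(0,T)$ for large solids.*

*With $F^\star=\Omega\setminus\bigcup_{k\text{ large}}S_k^\star$, the limit satisfies the following.*

*(a) In $F^\star$, $\operatorname{div}u^\star=0$ and $\operatorname{curl}u^\star=\omega^\star+\sum_{k\text{ small}}\gamma_k\delta_{h_k^\star}$. The boundary conditions in (1) hold on $\partial F^\star$, and the circulation around each large solid is $\gamma_k$.*

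*(b) $\partial_t\omega^\star+\operatorname{div}(u^\star\omega^\star)=0$.*

*(c) For every $t\in[0,T]$, the field $-(\partial_tu^\star+u^\star\cdot\nabla u^\star)$ is a gradient $\nabla p^\star$ in $F^\star\setminus\{h_k^\star:k\text{ small}\}$. Near the large solids it is smooth up to the boundary, and these solids obey (2) with the pressure $p^\star$.*

*(d) With $u_k^\star=u^\star-\frac{\gamma_k}{2\pi}\frac{(x-h_k^\star)^\perp}{|x-h_k^\star|^2}$,*
$$m_k(h_k^\star)''=\gamma_k\big[(h_k^\star)'-u_k^\star(t,h_k^\star)\big]^\perp\quad(k\text{ heavy}),\qquad (h_k^\star)'=u_k^\star(t,h_k^\star)\quad(k\text{ light}).\tag{3}$$

**Corollary 2** ([6, Theorem 3]). *Suppose that (a)–(d), with the given data, has a solution on $[0,T^\star)$ which is unique in the above class on each $[0,T]\subset[0,T^\star)$. Suppose that on each such interval the large solids, the point vortices and the set $\partial\Omega\cup\operatorname{supp}\omega^\star$ stay at positive mutual distances. Then $\liminf T^\varepsilon\ge T^\star$, and the whole family converges on each such interval.*

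### 1.2 Previous work and what is new

Glass, Lacave and Sueur treated one heavy body [2] and one light body [3] in the whole plane. Glass, Munnier and Sueur [4] treated one body in a bounded irrotational flow. Theorem 1 is due to Glass and Sueur [6], and I know of no other proof of it.

Their proof develops a reflection method with scale-weighted Hölder estimates. It uses this to expand the Kirchhoff potentials, the circulation stream functions and the Biot–Savart operator, and to estimate their shape derivatives. It then renormalises the total energy, constructs two modulations, and derives a normal form for each small solid term by term.

What is new here is a proof that needs none of these steps. It rests on two observations.

1. The interaction between the solids is one linear equation $(1+K)f=\text{data}$, where $K$ has a smooth kernel. Dirichlet's principle makes $1+K$ coercive, uniformly in all the scales.
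2. Each solid has an impulse $I_k$ and an energy $E_k$ with exact balance laws. Let $\lambda$ be the affine Taylor polynomial of the ambient stream function at the conformal centre of the solid. Then $E_k-I_k(\lambda)$ is a modulated energy. The only cancellation needed to estimate its derivative is that one function vanishes at one point.

The proof also allows discs whenever $\alpha_k\le2$, which includes solids of fixed density. Discs are excluded in [6].

Several ideas are borrowed. Modulated energies and the conformal centre appear in [3, 4, 6]. The plan of bounding accelerations roughly before bounding velocities is from [6]. The impulse is Kelvin's, and its balance law is a form of Lagally's theorem; see [1, 8] for bodies in ambient potential flows. The symmetrisation in Proposition 7 is that of the weak vorticity formulation [7].

Besides the Cauchy theory, we use only textbook analysis. Boundary regularity for the Laplacian is used only in fixed domains: $\Omega$ and the exterior of a single solid.

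## 2. The ambient field

### 2.1 Standing assumption

Put $V_k=\max_{S_k}|v_k|$ and $V=1+\sum_kV_k$. Let $d(t)$ be the least distance between two of the $N+1$ sets $S_1,\dots,S_N$ and $\partial\Omega\cup\operatorname{supp}\omega$. Fix $\delta\in(0,1)$. We work on an interval $[0,T]$, with $T<T^\varepsilon$ and $T\le1/\delta$, on which
$$d\ge3\delta\qquad\text{and}\qquad\varepsilon_kV_k\le1/\delta\quad\text{for all }k.\tag{H}$$
Lemma 10 will show that (H) holds on an interval independent of $\varepsilon$.

Constants depend on $\delta$ and the data, but not on $\varepsilon$, $t$ or $T$. We take $\bar\varepsilon$ smaller than such a constant. Let $\mathcal N_k$ be the $\delta$-neighbourhood of $S_k$. A bound "in $C^\infty$" means a bound in each $C^m$, with a constant depending on $m$.

The *body frame* of $S_k$ is obtained by pulling back under $x\mapsto h_k+R_{\theta_k}x$. The time derivative in this frame is $\dot\phi=\partial_t\phi+v_k\cdot\nabla\phi$.

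### 2.2 One solid

Let $\Gamma(x)=\frac1{2\pi}\log|x|$, $\mathcal H_k=H^1(\operatorname{int}S_k)/\mathbb R$ and $[g]_k=\sup_{S_k}|\nabla g|$. For $g\in\mathcal H_k$, let $\tilde g$ be its extension to $\mathbb R^2$ of least Dirichlet integral. Equivalently, $\tilde g$ is harmonic outside $S_k$ and bounded at infinity. Set
$$D_k(g,\phi)=\int_{\mathbb R^2}\nabla\tilde g\cdot\nabla\tilde\phi,\qquad\|g\|_k^2=D_k(g,g).$$
In this notation, a function defined on a larger set is first restricted to $S_k$. The distribution $\Delta\tilde g$ is supported in $S_k$. Minimality and Liouville's theorem give
$$\langle\Delta\tilde g,\phi\rangle=-D_k(g,\phi),\qquad\Gamma*\Delta\tilde g=\tilde g+\text{const}.\tag{4}$$

The mean-zero representative of $g$ has an extension $g^\sharp\in H_0^1(\mathcal N_k)$ with $\|\nabla g^\sharp\|_{L^2}\le C\|\nabla g\|_{L^2(S_k)}$. For $\varepsilon_k=1$ this follows from Poincaré's inequality and Sobolev extension. The general case follows because the Dirichlet integral is scale invariant. Hence
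$$\|\nabla g\|_{L^2(S_k)}\le\|g\|_k\le C\|\nabla g\|_{L^2(S_k)}\le C\varepsilon_k[g]_k.\tag{5}$$

Let $\nu_k$ be the equilibrium measure of $S_k$: the probability measure on $\partial S_k$ whose potential $\Gamma*\nu_k$ is constant on $S_k$. Its barycentre $c_k$ is the *conformal centre*. Both $D_k$ and $\nu_k$ are constant in the body frame, and $|c_k'|\le V_k$. By Schauder theory, $\Gamma*\nu_k$ is smooth up to $\partial S_k$ from outside. So is $\tilde g$ for smooth $g$, and it depends continuously on $g$ in $C^\infty$.

Rigid velocity fields have the form $\nabla^\perp\xi$ with $\xi\in\mathcal R=\operatorname{span}\{1,x_1,x_2,|x|^2\}$. In particular, put
$$\chi_k=-(h_k')^\perp\cdot(x-h_k)+\tfrac12\theta_k'|x-h_k|^2,\qquad\zeta_k=-(h_k'')^\perp\cdot(x-h_k)+\tfrac12\theta_k''|x-h_k|^2 .$$
Then $v_k=\nabla^\perp\chi_k$. By scaling,
$$V_k=[\chi_k]_k\simeq|h_k'|+\varepsilon_k|\theta_k'|,\qquad[\zeta_k]_k\simeq|h_k''|+\varepsilon_k|\theta_k''|.$$
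We define three symmetric forms on $\mathcal R$:
$$b_k(\xi,\hat\xi)=m_k\nabla\xi(h_k)\cdot\nabla\hat\xi(h_k)+\tfrac14J_k\,\Delta\xi\,\Delta\hat\xi,$$
$$B_k(\xi,\hat\xi)=b_k(\xi,\hat\xi)-\int_{S_k}\nabla\xi\cdot\nabla\hat\xi,\qquad M_k=B_k+D_k.$$
They are the inertia of the solid, its excess over that of the displaced fluid, and the total inertia including added mass. With $\mu_k=m_k+\varepsilon_k^2$,
$$b_k(\xi,\xi)\simeq m_k[\xi]_k^2,\qquad|B_k(\xi,\hat\xi)|\le C\mu_k[\xi]_k[\hat\xi]_k,\qquad M_k(\xi,\xi)\simeq\mu_k[\xi]_k^2.\tag{6}$$
Only the lower bound on $M_k$ needs comment. We have $M_k(\xi,\xi)=b_k(\xi,\xi)+\int_{\mathbb R^2\setminus S_k}|\nabla\tilde\xi|^2$, and the first term suffices if $\alpha_k\le2$. The integral vanishes only if $\xi$ is constant on $\partial S_k$. For nonconstant $\xi\in\mathcal R$ this forces $S_k$ to be a disc. So if $\alpha_k>2$, the integral is at least $C^{-1}\varepsilon_k^2[\xi]_k^2$, by scaling.

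### 2.3 Interaction between the solids

Let $G$ be the Dirichlet Green function of $\Omega$, with $\Delta_xG=\delta_y$. We also write $G$ for the associated operator. Put
$$G_{kj}=G\quad(j\ne k),\qquad G_{kk}(x,y)=G(x,y)-\Gamma(x-y).$$
By (H), $G_{kj}$ is bounded in $C^\infty(\mathcal N_k\times\mathcal N_j)$, and all derivatives of $G$ are bounded on $\mathcal N_k\times\operatorname{supp}\omega$. For $g=(g_j)$ in the Hilbert space $\mathcal H=\prod_j\mathcal H_j$, define
$$(Kg)_k(x)=-\sum_jD_j\big(g_j,G_{kj}(x,\cdot)\big).$$
By (5),
$$(Kg)_k=O\Big(\sum_j\varepsilon_j\|g_j\|_j\Big)\quad\text{in }C^\infty(\mathcal N_k).\tag{7}$$

**Lemma 3.** *For $g\in\mathcal H$, the function $\Phi=\sum_jG\Delta\tilde g_j\in H^1_0(\Omega)$ equals $g_k+(Kg)_k$ on $S_k$, up to a constant, and*
$$\sum_kD_k\big(g_k,\,g_k+(Kg)_k\big)=\int_\Omega|\nabla\Phi|^2\ge C^{-1}\|g\|^2 .$$
*In particular $1+K$ is invertible on $\mathcal H$, and $\|(1+K)^{-1}\|\le C$.*

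*Proof.* The first assertion follows from (4). So does the identity $\int_\Omega\nabla\Phi\cdot\nabla\phi=\sum_kD_k(g_k,\phi)$ for $\phi\in H_0^1(\Omega)$. Taking $\phi=\Phi$ gives the equality. Taking $\phi=\sum_kg_k^\sharp$ gives $\|g\|^2\le C\|\nabla\Phi\|_{L^2}\|g\|$. Invertibility follows from the Lax–Milgram theorem. ∎

The next lemma says that the momenta of the large solids determine their velocities. Consider $z=(g_k,\xi_k)_{k\text{ large}}$, with $g_k\in\mathcal H_k$ and $\xi_k\in\mathcal R/\mathbb R$, and set $g_k=0$ for small $k$. Define $\mathcal Lz=(e_k,\ell_k)_{k\text{ large}}$ by
$$e_k=g_k+(Kg)_k-\xi_k\in\mathcal H_k,\qquad\ell_k=B_k(\xi_k,\cdot)+D_k(g_k,\cdot)\in(\mathcal R/\mathbb R)'.$$
The operator $\mathcal L$ depends only on the positions of the large solids.

**Lemma 4.** $\|z\|\le C\|\mathcal Lz\|$.

*Proof.* Let $Z=\|\mathcal Lz\|$ and $A=\sum[\xi_k]_k$, all sums being over large $k$. In Lemma 3 we have $\Phi=\xi_k+e_k$ on each large solid. Therefore $\|g\|\le C(A+Z)$, and
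$$\sum\int_{S_k}|\nabla\xi_k|^2-CAZ\le\int_\Omega|\nabla\Phi|^2\le\sum D_k(g_k,\xi_k)+CZ(A+Z).$$
It follows that
$$\sum b_k(\xi_k,\xi_k)\le\sum\ell_k(\xi_k)+CZ(A+Z)\le CZ(A+Z).$$
The left side is at least $C^{-1}A^2$, so $A\le CZ$. ∎

### 2.4 Decomposition of the flow

The field equal to $u$ in $F$ and to $v_k$ in $S_k$ is divergence free in $\Omega$ and tangent to $\partial\Omega$. It is therefore $\nabla^\perp\Psi$, with $\Psi$ Lipschitz and zero on $\partial\Omega$. We have
$$\Delta\Psi=\omega+\sum_k\sigma_k,$$
where $\sigma_k$ is supported in $S_k$ and $\langle\sigma_k,1\rangle=\gamma_k$. The *ambient stream function* of the $k$-th solid is
$$\psi_k(x)=\Psi(x)-\Gamma*\sigma_k(x)=G\omega(x)+\sum_j\langle\sigma_j,G_{kj}(x,\cdot)\rangle.\tag{8}$$
It is harmonic in $\mathcal N_k$. Put
$$U_k=\nabla^\perp\psi_k,\qquad f_k=(\chi_k-\psi_k)|_{S_k}\in\mathcal H_k.$$

The function $\Gamma*(\sigma_k-\gamma_k\nu_k)$ is locally Lipschitz, is harmonic outside $S_k$, and vanishes at infinity. On $S_k$ it equals $f_k$ up to a constant. It is therefore $\tilde f_k$ up to a constant, which gives
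$$\langle\sigma_k,\phi\rangle=\gamma_k\int\phi\,d\nu_k-D_k(f_k,\phi),\tag{9}$$
$$u=\nabla^\perp\big(\psi_k+\gamma_k\Gamma*\nu_k+\tilde f_k\big)\quad\text{in }\mathcal N_k\setminus S_k.\tag{10}$$
Let $\psi_k^0=G\omega+\sum_j\gamma_j\int G_{kj}(\cdot,y)\,d\nu_j(y)$. Inserting (9) into (8) yields
$$\psi_k=\psi_k^0+(Kf)_k,\qquad\text{hence}\qquad(1+K)f=(\chi_k-\psi_k^0)_k.\tag{11}$$

**Lemma 5.** *The function $\psi_k$ is bounded in $C^\infty(\mathcal N_k)$, and $\|f_k\|_k\le C\varepsilon_k(1+V_k)$. At distance at least $r$ from the solids, $|u|\le C_r$. Moreover*
$$|\langle\sigma_k,\phi\rangle|\le C\big(\max\nolimits_{S_k}|\phi|+\varepsilon_k[\phi]_k\big)\qquad\text{for all }k,\tag{12}$$
$$|\langle\sigma_k,\phi\rangle-\gamma_k\phi(c_k)|\le C\varepsilon_k^2(1+V_k)\|\phi\|_{C^2(\mathcal N_k)}\qquad\text{for small }k.\tag{13}$$

*Proof.* The function $\psi_k^0$ is bounded in $C^\infty(\mathcal N_k)$. By (5) and (H), $\|\chi_k-\psi_k^0\|_k\le C$, so Lemma 3 gives $\|f\|\le C$. Now (7) and (11) bound $\psi_k$, and then (5) bounds $f_k=\chi_k-\psi_k$ as stated.

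Estimate (12) follows from (9), (5) and $\|f\|\le C$. It bounds $u=\nabla^\perp G\omega+\sum_j\nabla^\perp G\sigma_j$ away from the solids.

For (13), expand $\phi$ at $c_k$. The linear term has zero $\nu_k$-mean, so $|\int\phi\,d\nu_k-\phi(c_k)|\le C\varepsilon_k^2\|\phi\|_{C^2}$. Finally $|D_k(f_k,\phi)|\le C\varepsilon_k^2(1+V_k)[\phi]_k$. ∎

**Lemma 6.** *For fixed $\varepsilon$, the functions $\psi_k$ and $f_k$ are $C^1$ in time with values in $C^\infty$, in the body frame. So is $u$ near $S_k$, up to $\partial S_k$. For $\phi(t,x)$ with this regularity,*
$$\frac d{dt}\langle\sigma_k,\phi\rangle=\langle\sigma_k,\dot\phi\rangle-D_k(\dot f_k,\phi).\tag{14}$$

*Proof.* Since $G\omega(t,x)=\int G(x,X_t(y))\,\omega_0(y)\,dy$, the function $\psi_k^0$ has the stated regularity. So does $\chi_k$. In the body frames, $\mathcal H$ is a fixed space and $K$ is a $C^1$ function of time, because its kernel is smooth. By Lemma 3 and (11), $f\in C^1([0,T];\mathcal H)$. The first equation of (11) now gives the claim for $\psi_k$, hence for $f_k$, and (10) gives it for $u$. Differentiating (9) in the body frame gives (14). ∎

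## 3. Impulse and energy

For $\xi\in\mathcal R$, define
$$I_k(\xi)=B_k(\chi_k,\xi)-\langle\sigma_k,\xi\rangle,\qquad E_k=\tfrac12B_k(\chi_k,\chi_k)+\tfrac12\|f_k\|_k^2-\langle\sigma_k,\psi_k\rangle .$$

**Proposition 7.** *For every $k$ and every time-independent $\xi\in\mathcal R$,*
$$\frac d{dt}I_k(\xi)=-\langle\sigma_k,U_k\cdot\nabla\xi\rangle,\tag{15}$$
$$\frac d{dt}E_k=-\langle\sigma_k,\partial_t\psi_k\rangle.\tag{16}$$

*Proof.* We drop the index $k$.

*Impulse.* For $t$ near a given time, fix $\eta\in C_c^\infty(\mathcal N)$ equal to $1$ near $S(t)$, and let $w=\nabla^\perp(\eta\xi)$. Since $\int_\Omega\nabla\Psi\cdot\nabla(\eta\xi)=-\langle\sigma,\xi\rangle$, we have
$$I(\xi)=b(\chi,\xi)+\int_Fu\cdot w .$$
The gradient of the rigid field $\nabla^\perp\xi$ is antisymmetric, so (2) gives
$$\frac d{dt}b(\chi,\xi)=b(\zeta,\xi)=\int_{\partial S}p\,w\cdot n\,ds.$$
By (1) and the transport theorem,
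$$\frac d{dt}\int_Fu\cdot w=\int_Fu\otimes u:\nabla w-\int_{\partial S}p\,w\cdot n\,ds.$$
Thus $\frac d{dt}I(\xi)=\int_Fu\otimes u:\nabla w$.

Let $\sigma^r$ be a radial mollification of $\sigma$ at a small scale $r$, and put $u^r=U+\nabla^\perp\Gamma*\sigma^r$ in $\mathcal N$. By the mean value property, $u^r=u$ at distance greater than $r$ from $S$. Near $S$, the matrix $\nabla w$ is antisymmetric. Using $u^r\cdot\nabla u^r=\frac12\nabla|u^r|^2+\sigma^r(u^r)^\perp$, we get
$$\frac d{dt}I(\xi)=\int_{\mathcal N}u^r\otimes u^r:\nabla w=-\int\sigma^r\,u^r\cdot\nabla\xi .$$
The contribution of $\nabla^\perp\Gamma*\sigma^r$ to the last integral is
$$\frac12\iint\nabla^\perp\Gamma(x-y)\cdot\big(\nabla\xi(x)-\nabla\xi(y)\big)\,\sigma^r(x)\sigma^r(y)\,dx\,dy.$$
It vanishes, because $\nabla\xi(x)-\nabla\xi(y)$ is parallel to $x-y$. Letting $r\to0$ proves (15).

*Energy.* The acceleration of the solid is $\dot v=\nabla^\perp\zeta-\theta'^2(x-h)$. Hence $\frac d{dt}B(\chi,\xi)=\beta(\xi)$ and $\frac d{dt}\frac12B(\chi,\chi)=\beta(\chi)$, where
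$$\beta(\xi)=b(\zeta,\xi)-\int_S\dot v\cdot\nabla^\perp\xi=B(\zeta,\xi)+\theta'^2\int_S(x-h)\cdot\nabla^\perp\xi.\tag{17}$$
By (14), identity (15) can be written
$$\beta(\xi)+D(\dot f,\xi)=\langle\sigma,(v-U)\cdot\nabla\xi\rangle.\tag{18}$$
At each time this holds for all $\xi\in\mathcal R$, so we may take $\xi=\chi$. We have $f+\psi=\chi$ on $S$ and $(v-U)\cdot\nabla\chi=v\cdot\nabla\psi$. Using (14) again,
$$E'=\beta(\chi)+D(\dot f,f+\psi)-\langle\sigma,\dot\psi\rangle=\langle\sigma,v\cdot\nabla\psi-\dot\psi\rangle=-\langle\sigma,\partial_t\psi\rangle.\qquad∎$$

## 4. Uniform estimates

**Proposition 8.** *For every $k$, $\mu_k[\zeta_k]_k\le CV$, and $\partial_t\psi_k=O(V)$ in $C^\infty(\mathcal N_k)$.*

*Proof.* Put $Y_k=\varepsilon_k\|\dot f_k\|_k$ and $Y=\sum_kY_k$. Differentiate (8) using (14):
$$\partial_t\psi_k(x)=\int\omega\,u\cdot\nabla_yG(x,y)\,dy+\sum_j\langle\sigma_j,v_j\cdot\nabla_yG_{kj}(x,\cdot)\rangle+(K\dot f)_k(x).$$
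Since $u$ is bounded on $\operatorname{supp}\omega$, estimate (12) gives
$$\partial_t\psi_k=(K\dot f)_k+O(V)\quad\text{in }C^\infty(\mathcal N_k).\tag{19}$$

Next, $\dot f_k=\dot\chi_k-\partial_t\psi_k-v_k\cdot\nabla\psi_k$ and $\dot\chi_k=\zeta_k-\theta_k'h_k'\cdot(x-h_k)$. Therefore
$$\dot f_k+(K\dot f)_k-\zeta_k=r_k,\qquad\varepsilon_k\|r_k\|_k\le C\varepsilon_k^2\Big(V+\frac{V_k+V_k^2}{\varepsilon_k}\Big)\le CV,\tag{20}$$
where we used (5) and then (H).

The last term of (17) is $O(\varepsilon_kV_k^2[\xi]_k)$. By (12), the right side of (18) is $O(V[\xi]_k)$. Using (H) again,
$$|B_k(\zeta_k,\xi)+D_k(\dot f_k,\xi)|\le CV[\xi]_k\qquad(\xi\in\mathcal R).\tag{21}$$

By (20), (7) and (5), we have $\varepsilon_k\|\dot f_k-\zeta_k\|_k\le C(V+\varepsilon_k^2Y)$. Taking $\xi=\zeta_k$ in (21) then gives
$$M_k(\zeta_k,\zeta_k)\le CV[\zeta_k]_k+D_k(\zeta_k-\dot f_k,\zeta_k)\le C(V+\varepsilon_k^2Y)[\zeta_k]_k.$$
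By (6), and since $\varepsilon_k\|\zeta_k\|_k\le C\mu_k[\zeta_k]_k$, we obtain
$$\mu_k[\zeta_k]_k+Y_k\le C(V+\varepsilon_k^2Y)\qquad\text{for all }k.\tag{22}$$

For the large solids, apply Lemma 4 to $z=(\dot f_k,\zeta_k)_{k\text{ large}}$. By (20), (7) and (21),
$$\sum_{k\text{ large}}Y_k\le C\|\mathcal Lz\|\le C\Big(V+\sum_{k\text{ small}}Y_k\Big).$$
Together with (22) for small $k$, this gives $Y\le C(V+\bar\varepsilon^2Y)$. Hence $Y\le CV$ for small $\bar\varepsilon$. The proposition follows from (22), (19) and (7). ∎

We can now prove the main estimate.

**Proposition 9.** *$V\le C$ on $[0,T]$.*

*Proof.* For large solids the bound is part of (H). Fix a small solid, and drop its index except in $V_k$. Let
$$\lambda(t,x)=\psi(t,c(t))+\nabla\psi(t,c(t))\cdot(x-c(t)),\qquad\mathcal E=E-I(\lambda).$$
By the definitions, and then by (5), (6) and Lemma 5,
$$\mathcal E=\tfrac12B(\chi,\chi)+\tfrac12\|\chi-\psi\|^2-B(\chi,\lambda)-\langle\sigma,\psi-\lambda\rangle=\tfrac12M(\chi,\chi)+O\big(\mu(1+V_k)\big).$$
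Thus
$$C^{-1}V_k^2-C\le\mathcal E/\mu\le C(1+V_k^2).\tag{23}$$

Since $I$ is linear on $\mathcal R$, (15) gives $\frac d{dt}I(\lambda)=I(\partial_t\lambda)-\langle\sigma,U\cdot\nabla\lambda\rangle$. Subtracting this from (16),
$$\mathcal E'=\langle\sigma,\phi\rangle-B(\chi,\partial_t\lambda),\qquad\text{where}\quad\phi=U\cdot\nabla\lambda-\partial_t(\psi-\lambda).$$

The key point is that $\phi(c)=0$. Indeed, $U(c)\cdot\nabla\lambda=\nabla^\perp\psi(c)\cdot\nabla\psi(c)=0$. Also, $\psi-\lambda$ and its gradient vanish at $c(t)$ for all $t$, so the chain rule gives $\partial_t(\psi-\lambda)=0$ there.

By Proposition 8 and $|c'|\le V_k$, both $\partial_t\lambda$ and $\phi$ are $O(V)$ in $C^2(\mathcal N)$. So (13) and (6) give
$$|\mathcal E'|\le C\mu V^2.$$
Divide by $\mu$, integrate, use (23), and sum over the small solids. As $V(0)\le C$, we get
$$V(t)^2\le C+C\int_0^tV(s)^2\,ds.$$
Gronwall's lemma concludes the proof. ∎

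Let $V_L$ be the largest $V_k$ among the large solids, or $0$ if there are none.

**Lemma 10.** *There is $\tau=\tau(\delta)>0$ such that the following holds for small $\bar\varepsilon$. Suppose that (H) holds on $[0,t_0]$, with $d(t_0)\ge4\delta$ and $V_L(t_0)\le1/(2\delta)$. Put $t_1=\min(t_0+\tau,1/\delta)$. Then $T^\varepsilon>t_1$, and (H) holds on $[0,t_1]$.*

*Proof.* As long as (H) holds, the points of the solids and of $\operatorname{supp}\omega$ have bounded speed, by Proposition 9 and Lemma 5. The points of the large solids have bounded acceleration, by Propositions 8 and 9. So $d$ and $V_L$ are Lipschitz with constant $C$. For small solids, $\varepsilon_kV_k\le C\bar\varepsilon\le1/(2\delta)$.

Choose $\tau$ with $C\tau<\delta/2$. Then neither inequality in (H) can become an equality on $[t_0,t_1]$, so (H) persists by continuity. It excludes collisions, so $T^\varepsilon>t_1$. ∎

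## 5. Proof of Theorem 1

Choose $\delta$ so small that Lemma 10 applies with $t_0=0$ for all small $\bar\varepsilon$. This gives $T>0$, independent of $\varepsilon$, such that $T^\varepsilon>T$ and (H) holds on $[0,T]$. The rest of this section applies to any such $T$.

**Step 1: compactness.** Propositions 8 and 9 bound $h_k'$ for all solids, $h_k''$ for large and heavy solids, and $\theta_k',\theta_k''$ for large solids. For $\phi\in C^1(\overline\Omega)$,
$$\frac d{dt}\int\omega\phi=\int\omega\,u\cdot\nabla\phi,\tag{24}$$
and both $\omega$ and $\omega u$ are bounded. The Banach–Alaoglu and Arzelà–Ascoli theorems give the stated convergences of $h_k$, $\theta_k$ and $\omega$ along a subsequence.

For large $k$, in the body frame, $\psi_k$ and $f_k$ are bounded in $W^{1,\infty}(0,T;C^m)$ for every $m$. By (10), so is $u$ on a fixed closed outer collar of $\partial S_k$. After a further extraction, these functions converge in $C([0,T];C^m)$ for every $m$, and their time derivatives converge weakly-$*$.

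**Step 2: the velocity.** For large $k$, define $\sigma_k^\star$ by (9), using the limit position and the limit $f_k^\star$. For small $k$, put $\nu_k^\star=\delta_{h_k^\star}$ and $\sigma_k^\star=\gamma_k\nu_k^\star$.

Let $1<q<2$. We claim that $\omega\to\omega^\star$ and $\sigma_k\to\sigma_k^\star$ in $W^{-1,q}(\Omega)$, uniformly in time. The test functions $\phi$ range over the unit ball of $W_0^{1,q'}$, with $q'>2$. This ball is bounded in $H^1$ and precompact in $C(\overline\Omega)$, which proves the claim for $\omega$. It also proves it for large $k$: in the body frame, $\sigma_k$ is a measure with uniformly convergent densities on $S_k$ and $\partial S_k$. For small $k$, (9) gives
$$|\langle\sigma_k-\sigma_k^\star,\phi\rangle|\le|\gamma_k|\max_{S_k}|\phi-\phi(h_k^\star)|+C\varepsilon_k\|\nabla\phi\|_{L^2}\to0.$$

Since $G:W^{-1,q}\to W_0^{1,q}$ is bounded,
$$\Psi\to\Psi^\star:=G\Big(\omega^\star+\sum_k\sigma_k^\star\Big)\quad\text{in }C([0,T];W_0^{1,q}(\Omega)).$$
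Now $u=\nabla^\perp\Psi-\sum_kv_k\mathbf 1_{S_k}$. Hence $u\to u^\star:=\mathbf 1_{F^\star}\nabla^\perp\Psi^\star$ in $C([0,T];L^q)$.

The formula for $\Psi^\star$ and the smooth convergence on the collars give (a). Identity (24) passes to the limit because $u$ converges strongly, and this gives (b). Finally, by (8), $\psi_k$ converges to $\psi_k^\star=\Psi^\star-\Gamma*\sigma_k^\star$ in $C^\infty$ near the limit solid or point, uniformly in time. For small $k$ we have $\nabla^\perp\psi_k^\star=u_k^\star$.

**Step 3: the small solids.** In (15), take $\xi=-a^\perp\cdot x$ with $a\in\mathbb R^2$, so that $\nabla^\perp\xi=a$. By (13) and Proposition 9,
$$I_k(\xi)=(m_kh_k'-\gamma_kc_k^\perp)\cdot a+O(\varepsilon_k^2),\qquad\langle\sigma_k,U_k\cdot\nabla\xi\rangle=\gamma_kU_k(c_k)^\perp\cdot a+O(\varepsilon_k^2).$$
Therefore
$$\Big[m_kh_k'-\gamma_kc_k^\perp\Big]_0^t=-\gamma_k\int_0^tU_k(s,c_k(s))^\perp\,ds+O(\varepsilon_k^2).$$
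Here $c_k\to h_k^\star$ and $U_k(c_k)\to u_k^\star(h_k^\star)$ uniformly. The term $m_kh_k'$ converges uniformly to $m_k(h_k^\star)'$ for a heavy solid. For a light solid it converges to $0$, and we may divide by $\gamma_k\ne0$. This proves (d). In particular every $h_k^\star$ is $C^1$.

**Step 4: the limit is $C^1$ in time.** This step gives (c) at every time, rather than almost every time. Let $z^\star=(f_k^\star,\chi_k^\star)_{k\text{ large}}$, and take $\mathcal L$ at the limit positions. By (7) and Lemma 5, the small solids contribute $O(\bar\varepsilon^2)$ to $Kf$. So (11) and (9) give, in the limit,
$$\mathcal Lz^\star=\big(-\psi_k^{0,\star},\ I_k^\star+\gamma_k\nu_k^\star\big)_{k\text{ large}},$$
where $\psi_k^{0,\star}$ is defined like $\psi_k^0$, from $\omega^\star$ and the $\nu_j^\star$.

The right side is $C^1$ in time. For $\psi_k^{0,\star}$, this holds because all limit positions are $C^1$ and the right side of (24) is continuous in time for $(\omega^\star,u^\star)$. For $I_k^\star$, it holds because the right side of (15) converges uniformly.

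In the body frames, $\mathcal L$ is a $C^1$ family of operators between fixed Hilbert spaces, and it is bounded below by Lemma 4. Hence $z^\star=(\mathcal L^{\mathsf T}\mathcal L)^{-1}\mathcal L^{\mathsf T}(\mathcal Lz^\star)$ is $C^1$.

As in Lemma 6, $u^\star$ is then $C^1$ in time with values in $C^\infty$ on the collars. Also $\int\Psi^\star\phi=\langle\omega^\star+\sum_k\sigma_k^\star,G\phi\rangle$ is $C^1$ for every test function $\phi$. So $\partial_tu^\star$ is a distribution on $F^\star(t)$ for every $t$.

**Step 5: the pressure.** Fix $t_0$. Let $w$ be a smooth divergence-free field with compact support in $F^\star(t_0)\setminus\{h_k^\star(t_0):k\text{ small}\}$. For $t$ near $t_0$ and small $\bar\varepsilon$, (1) gives
$$\frac d{dt}\int u\cdot w=\int u\otimes u:\nabla w.$$
On $\operatorname{supp}w$, the field $u$ is bounded and converges in $L^1$, uniformly for these times. So the identity holds for $u^\star$, in particular at $t=t_0$. By de Rham's theorem, $-(\partial_tu^\star+u^\star\cdot\nabla u^\star)$ is a gradient $\nabla p^\star$ at time $t_0$. It is smooth on the collars by Step 4.

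Let $k$ be large. By Step 1, in the body frame,
$$\nabla p=-\dot u-(u-v_k)\cdot\nabla u\ \longrightarrow\ \nabla p^\star\quad\text{weakly-}*\text{ in }L^\infty\big((0,T)\times\partial\Sigma_k\big).$$
The right sides of (2) are unchanged when a constant is added to $p$, so normalise $p$ and $p^\star$ to have mean zero on the boundary of this solid. Integrating along the boundary shows that $p\to p^\star$ weakly-$*$ there. Thus (2) passes to the limit. This proves (c) and completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

Fix $T<T^\star$. Choose $\delta<\min(1,1/T)$ so that the limit solution has separation at least $5\delta$, and $V_L^\star\le1/(3\delta)$, on $[0,T]$.

Suppose that (H) holds on $[0,t_0]$ for all small $\bar\varepsilon$, where $t_0\le T$. This is true for $t_0=0$. By Section 5 and uniqueness, the whole family converges on $[0,t_0]$.

Away from the solids, $u=\nabla^\perp G\omega+\sum_j\nabla^\perp G\sigma_j$ is uniformly log-Lipschitz by (12), so it converges uniformly there. The flows $X_t$ therefore converge uniformly on $\operatorname{supp}\omega_0$ to the flow $X_t^\star$ of $u^\star$. This flow is continuous and injective, and it pushes $\omega_0\,dx$ forward to $\omega^\star(t)\,dx$. Hence $\operatorname{supp}\omega(t_0)$ converges to $X_{t_0}^\star(\operatorname{supp}\omega_0)=\operatorname{supp}\omega^\star(t_0)$ in Hausdorff distance.

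It follows that $d(t_0)\ge4\delta$ and $V_L(t_0)\le1/(2\delta)$ for small $\bar\varepsilon$. Lemma 10 then extends (H) to $[0,\min(t_0+\tau,T)]$. After finitely many steps we reach $T$, and Section 5 gives convergence on $[0,T]$. ∎
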